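\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=4pt}

\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\core}{\operatorname{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\ot}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathbf{i}}
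\newcommand{\actson}{\curvearrowright}
\newcommand{\Mtil}{\widetilde{M}}

\title{Classifying Bernoulli crossed products without deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Verraedt's classification of the Bernoulli crossed products $(P,\phi)^\Lambda\rtimes\Lambda$, for $P$ an amenable factor and $\Lambda$ an icc group in the class $\cC$. The product state is recovered by a direct Hilbert space argument, which replaces the malleable deformation and the accompanying intertwining arguments. The proof treats all nontracial states at once and does not require the almost periodic part of $(P,\phi)$ to be a factor.
\end{abstract}

\section{Introduction}

A type $\III$ factor has no preferred state, and a basic difficulty in classifying such factors is to decide how much they remember of the state used to build them. Connes' Bernoulli crossed products \cite{Co74} are a natural test case. Given a factor $P$ with a normal faithful state $\phi$ and a countably infinite group $\Lambda$, one lets $\Lambda$ permute the tensor factors of $(P^\Lambda,\phi^\Lambda)=\overline{\bigotimes}_{\Lambda}(P,\phi)$ and forms $P^\Lambda\rtimes\Lambda$. Vaes and Verraedt \cite{VV15} classified large families of these factors when $\phi$ is almost periodic. Verraedt \cite{Ve15} then went beyond almost periodic states. The purpose of this paper is to give a simpler proof of his main theorem.

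The groups are taken from the class $\cC$ of \cite{VV15}, recalled in Section~\ref{sec.classC}. Its members are nonamenable. By \cite{PV14a,PV14b,Io15}, they include the nonelementary hyperbolic groups and the nonamenable free products of two nontrivial groups. The classification is easiest to state when $\phi$ is \emph{weakly mixing}, which means that $\Delta_\phi$ has no eigenvectors in $L^2(P,\phi)\ominus\C1$.

\begin{thmstar}[{\cite[Theorem A]{Ve15}}]\label{thm.A}
For $i=0,1$, let $P_i\neq\C$ be an amenable factor with a weakly mixing normal faithful state $\phi_i$, and let $\Lambda_i\in\cC$ be icc. Then $P_0^{\Lambda_0}\rtimes\Lambda_0\cong P_1^{\Lambda_1}\rtimes\Lambda_1$ if and only if, for some identification $\Lambda_0\cong\Lambda_1$, a state preserving isomorphism conjugates the two Bernoulli actions.
\end{thmstar}

For general states, one has to allow cocycle perturbations and reductions by projections. We call a nonzero projection in the centralizer \emph{admissible} if it is equivalent, inside the centralizer, to each of its translates. This is the condition under which the reduced cocycle action is defined; see Section~\ref{sec.cocycle}. The main theorem reads as follows.

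\begin{thmstar}\label{thm.B}
For $i=0,1$, let $P_i\neq\C$ be an amenable factor with a normal faithful state $\phi_i$, and let $\Lambda_i\in\cC$ be icc. Write $\alpha^i$ for the Bernoulli action $\Lambda_i\actson(P_i,\phi_i)^{\Lambda_i}$. Then $P_0^{\Lambda_0}\rtimes\Lambda_0\cong P_1^{\Lambda_1}\rtimes\Lambda_1$ if and only if, for some identification $\Lambda_0\cong\Lambda_1$, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item Both $\phi_i$ are traces, and $\alpha^0$ is cocycle conjugate to $\alpha^1$.
\item Neither $\phi_i$ is a trace, and there are admissible projections $p_i$ such that the reductions $(\alpha^0)^{p_0}$ and $(\alpha^1)^{p_1}$ are cocycle conjugate through a state preserving isomorphism.
\end{enumerate}
\end{thmstar}

This is \cite[Theorem B]{Ve15} with one hypothesis removed. There, the almost periodic part of each $(P_i,\phi_i)$ is assumed to be a factor, which makes every nonzero projection in the centralizer admissible. We also prove the version for generalized Bernoulli actions \cite[Theorem 4.1]{Ve15}, again without that hypothesis; see Theorem~\ref{thm.main}.

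The proof in \cite{Ve15} separates tracial, periodic and nonperiodic states. In the last case, it applies Popa's spectral gap method \cite{Po08} to Ioana's malleable deformation \cite{Io07} of the continuous core. It then intertwines two copies of $L\R$ in both directions, and returns from the core by Takesaki duality and disintegration. Later work offers shortcuts for parts of this route. Houdayer, Shlyakhtenko and Vaes \cite{HSV19} showed that an intertwining between the copies of $L\R$ given by two states amounts to a conjugacy between corners of these states. Isono \cite{Is22} developed an intertwining theory for type $\III$ subalgebras. With it he proved a general uniqueness theorem for crossed product decompositions, and he strengthened Theorem~\ref{thm.A} to a superrigidity theorem. In these approaches, locating the product state still takes a deformation/rigidity argument.

We replace that argument by Lemma~\ref{lem.key}. Suppose that the Bernoulli action moves a state $\psi$ only within its unitary conjugacy class, and consider the orbit of the vector $\xi_\psi$ under the relative modular group of $\psi$ and the product state. Nonamenability forces this whole orbit to be almost supported on one finite set of tensor factors. Translating that set off itself shows that the relative modular group has an eigenvector. A comparison of two projections then gives (b).

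Apart from standard facts, the only input is the type $\II_1$ uniqueness result, Theorem~\ref{thm.II1}, on which \cite{Ve15} relies as well. No result of \cite{Ve15,HSV19,Is22} is used, but several ideas are borrowed. The plan of first matching the base algebras and then using nonamenability to locate the state is Verraedt's. Detecting conjugacy of states through matrix coefficients of the Connes cocycle comes from \cite{HSV19}, and moving a finite support off itself goes back to Popa \cite{Po06}. The weighted averages in Lemma~\ref{lem.tight} are Ozawa's device for wreath products; see \cite{Oz06} and \cite[Section 15.3]{BO08}. Lemma~\ref{lem.unique} is essentially contained in \cite{Is22}. We give a direct proof of it, keeping Isono's idea of tensoring with a type $\III_1$ factor.

\section{Preliminaries}

Throughout, von Neumann algebras have separable predual, states on them are normal and faithful, and discrete groups are countable. The centralizer of a state $\vphi$ on $B$ is denoted by $B_\vphi$.

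\subsection{Cocycle actions and reductions}\label{sec.cocycle}

A \emph{cocycle action} of $\Lambda$ on $(B,\vphi)$ consists of state preserving automorphisms $\alpha_g$, with $\alpha_e=\id$, and unitaries $v_{g,h}\in B_\vphi$ such that $\alpha_g\alpha_h=\Ad v_{g,h}\circ\alpha_{gh}$ and $v_{g,h}v_{gh,k}=\alpha_g(v_{h,k})v_{g,hk}$. It is \emph{cocycle conjugate} to a cocycle action $(\alpha',v')$ on $(B',\vphi')$, through a state preserving isomorphism $\Psi:B\to B'$, if there are unitaries $u_g\in B'_{\vphi'}$ with
\[
\Psi\circ\alpha_g=\Ad u_g\circ\alpha'_g\circ\Psi,\qquad \Psi(v_{g,h})=u_g\,\alpha'_g(u_h)\,v'_{g,h}\,u_{gh}^* .
\]
In that case the two crossed products are isomorphic.

Let $\alpha$ be a state preserving action and let $p\in B_\vphi$ be admissible. Choose $w_g\in B_\vphi$ with $w_gw_g^*=p$, $w_g^*w_g=\alpha_g(p)$ and $w_e=p$. The \emph{reduction} $\alpha^p$ is the cocycle action on $(pBp,\vphi(p)^{-1}\vphi)$ given by
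\[
\alpha^p_g(x)=w_g\alpha_g(x)w_g^*,\qquad v_{g,h}=w_g\alpha_g(w_h)w_{gh}^* .
\]
Another choice of the $w_g$ gives a cocycle conjugate result, through the identity map. The crossed product of $\alpha^p$ is $p(B\rtimes\Lambda)p$.

\subsection{The class $\cC$}\label{sec.classC}

For subalgebras $A,Q$ of a tracial von Neumann algebra $M$, Popa's relation $A\prec Q$ \cite{Po06} means that $1_AL^2(M)$ contains a nonzero $A$-$Q$-subbimodule of finite right $Q$-dimension. An infinite group $\Lambda$ belongs to $\cC$ \cite[Section 4]{VV15} if, for every trace preserving cocycle action $\Lambda\actson(Q,\tau)$, every amenable virtual core subalgebra $A$ of a corner of $Q\rtimes\Lambda$ satisfies $A\prec Q$. We only need to know that irreducible regular subfactors are virtual core subalgebras, and that groups in $\cC$ are nonamenable.

\begin{theorem}[\cite{IPP08,VV15}]\label{thm.II1}
Let $M=Q_0\rtimes\Lambda_0=Q_1\rtimes\Lambda_1$, where each $\Lambda_i\in\cC$ is icc and acts outerly on an amenable $\II_1$ factor $Q_i$. Then $Q_0$ and $Q_1$ are unitarily conjugate in $M$.
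\end{theorem}

Indeed, the definition of $\cC$ gives $Q_0\prec Q_1$ and $Q_1\prec Q_0$. For two decompositions of a $\II_1$ factor as a crossed product by an outer action of an icc group, these two relations imply unitary conjugacy by \cite[Lemma 8.4]{IPP08}.

\subsection{Modular theory}

We refer to \cite[Chapters VIII--X, XII]{Ta03}. Let $B$ act in standard form on $H$, write $\eta b=Jb^*J\eta$, and let $\xi_\psi$ be the vector in the positive cone that represents a state $\psi$. An automorphism $\alpha$ and its canonical unitary implementation are denoted by the same letter, so that $\alpha(\xi_\psi)=\xi_{\psi\circ\alpha^{-1}}$.

For states $\vphi,\psi$, the Connes cocycle $u_t=[D\vphi:D\psi]_t$ satisfies $\sigma_t^\vphi=\Ad u_t\circ\sigma_t^\psi$, and $U_t=u_t\Delta_\psi^{\ri t}$ is a strongly continuous unitary group, the \emph{relative modular group}. For an automorphism $\alpha$ and a unitary $v\in B$, we have
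\begin{equation}\label{eq.natural}
\begin{gathered}
[D(\vphi\circ\alpha^{-1}):D(\psi\circ\alpha^{-1})]_t=\alpha(u_t),\\
[D\vphi:D(\psi\circ\Ad v^*)]_t=\sigma_t^\vphi(v)u_tv^*,\qquad \xi_{\psi\circ\Ad v^*}=v\xi_\psi v^* .
\end{gathered}
\end{equation}
Let $e_{ij}$, $i,j\in\{0,1\}$, be the matrix units of $M_2(\C)$. For $\lambda>0$, the functional $\chi(x)=\lambda\psi(x_{00})+\vphi(x_{11})$ on $M_2(B)$ has a modular group that restricts to $\sigma^\psi$ and $\sigma^\vphi$ on the diagonal corners, while
\begin{equation}\label{eq.balanced}
\sigma_t^\chi(y\ot e_{10})=\lambda^{-\ri t}u_t\sigma_t^\psi(y)\ot e_{10}.
\end{equation}

The continuous core $\core(M)=M\rtimes_{\sigma^\vphi}\R$, with its trace $\Tr$ and its dual action, does not depend on the state $\vphi$. The fixed point algebra of the dual action is $M$. The copy $L_\vphi\R$ of $L\R$ in $\core(M)$ is diffuse, and $\Tr$ is semifinite and infinite on it. If $R$ is a type $\III_1$ factor, then $R'\cap\core(R)=\C$ by the Connes--Takesaki relative commutant theorem \cite{CT77}, \cite[Theorem XII.1.7]{Ta03}.

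\begin{lemma}\label{lem.commutant}
If $R$ is a type $\III_1$ factor, then $R'\cap\core(M\ovt R)=M$ for every von Neumann algebra $M$.
\end{lemma}
\begin{proof}
Use a product state and the diagonal inclusion $\R\subset\R^2$ to embed $\core(M\ovt R)$ in $\core(M)\ovt\core(R)$. The dual action on the second tensor factor restricts to the dual action on $\core(M\ovt R)$. An element of $\core(M\ovt R)$ commuting with $R$ lies in $\core(M)\ot1$, so it is fixed by the dual action. It therefore belongs to $R'\cap(M\ovt R)=M$.
\end{proof}

\subsection{Infinite tensor products}\label{sec.tensor}

Let $\Lambda$ act on a countably infinite set $I$, and put $(B,\vphi)=(P,\phi)^I$. Denote by $\pi_k:P\to B$ the embedding at $k\in I$. The generalized Bernoulli action is given by $\alpha_g\circ\pi_k=\pi_{gk}$. We write $H=L^2(B,\vphi)$ and $\Omega=\xi_\vphi$, and we let $\cF$ be the set of finite subsets of $I$.

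For $S\subset I$, the projection $e_S$ of $H$ onto $\overline{P^S\Omega}$ commutes with left and right multiplication by $P^S$, and $e_Se_{S'}=e_{S\cap S'}$. Splitting each tensor factor of $H$ as $\C1\oplus(L^2(P,\phi)\ominus\C1)$ gives $H=\bigoplus_{A\in\cF}H_A$, where $A$ records the positions at which the second summand is taken. The projections $p_A$ onto $H_A$ satisfy
\[
e_S=\sum_{A\subset S}p_A,\qquad \alpha_g\,p_A=p_{gA}\,\alpha_g .
\]

Suppose that $\Lambda\actson I$ has no invariant mean. Then it has no finite orbit, so by Neumann's lemma (see e.g.\ \cite[Lemma 2.4]{PV08}),
\begin{equation}\label{eq.separate}
\text{for every $F\in\cF$, there is a $g\in\Lambda$ with $gF\cap F=\emptyset$.}
\end{equation}
It follows that $\alpha$ is ergodic, i.e.\ $B^\alpha=\C$. Indeed, if $\eta\perp\Omega$ is invariant and $g$ is as in \eqref{eq.separate}, then $\|\eta\|^2\geq\|e_F\eta\|^2+\|e_{gF}\eta\|^2=2\|e_F\eta\|^2$. Letting $F$ increase to $I$ gives $\eta=0$.

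The next lemma is well known.

\begin{lemma}\label{lem.outer}
Let $P\neq\C$ be a factor. If $g$ moves infinitely many points of $I$, then $\alpha_g$ is outer. The factor $B$ has type $\II_1$ if $\phi$ is a trace, and type $\III$ otherwise.
\end{lemma}
\begin{proof}
Let $w\in B$ be a unitary with $\vphi\circ\Ad w=\vphi$, so that $w\Omega=\Omega w$. Let $x\in P$ be analytic for $\sigma^\phi$. There is a $y\in P$ with $\pi_k(x)\Omega=\Omega\pi_k(y)$ for all $k$. The uniformly bounded operators $\eta\mapsto\eta\pi_k(y)-\pi_k(x)\eta$ vanish on $e_FH$ when $k\notin F$. Hence, as $k\to\infty$ in $I$,
\[
\|(w\pi_k(x)w^*-\pi_k(x))\Omega\|=\|(w\Omega)\pi_k(y)-\pi_k(x)(w\Omega)\|\to0 .
\]
If $\Ad w=\alpha_g$ and we take $x\neq0$ with $\phi(x)=0$, the left side equals $\sqrt2\,\|x\|_\phi$ whenever $gk\neq k$. So $g$ moves only finitely many points. If $B$ is semifinite, every $\sigma_t^\vphi$ is of the form $\Ad w$, and the left side equals $\|\sigma_t^\phi(x)-x\|_\phi$ for all $k$. So $\sigma^\phi$ is trivial and $\phi$ is a trace. Conversely, if $\phi$ is a trace, then $B$ is an infinite dimensional finite factor.
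\end{proof}

\section{An eigenvector lemma}

We keep the notation of Section~\ref{sec.tensor} and assume that $\Lambda\actson I$ has no invariant mean. In this section, $P$ can be any von Neumann algebra. The following lemma is the main step of the paper.

\begin{lemma}\label{lem.key}
Let $\psi$ be a state on $B$. Assume that for every $g\in\Lambda$, there is a unitary $v\in B$ with $\psi\circ\alpha_g^{-1}=\psi\circ\Ad v^*$. Then there are $\lambda>0$ and a nonzero $y\in B$ such that
\[
[D\vphi:D\psi]_t\,\sigma_t^\psi(y)=\lambda^{\ri t}y\quad\text{for all }t\in\R .
\]
\end{lemma}

Nonamenability enters through a statement about probability measures on the countable set $\cF$. For $K\in\cF$, we say that a function $h$ on $\cF$ \emph{ignores $K$} if $h(A)=h(A\setminus K)$ for all $A$. For $F\in\cF$, let $z_F$ be the indicator function of $\{A\in\cF\mid A\not\subset F\}$.

\begin{lemma}\label{lem.tight}
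Let $\mathcal P$ be a set of probability measures on $\cF$. Assume that for all $g\in\Lambda$ and $\eps>0$, there is a $K\in\cF$ such that
\begin{equation}\label{eq.almost}
\nu(h\circ g)\leq\nu(h)+\eps\quad\text{for all $\nu\in\mathcal P$ and all $h:\cF\to[0,1]$ that ignore $K$.}
\end{equation}
Then for every $\delta>0$, there is an $F\in\cF$ with $\nu(z_F)\leq\delta$ for all $\nu\in\mathcal P$.
\end{lemma}
\begin{proof}
Write $\Lambda=\{g_1,g_2,\dots\}$. Choose finite sets $I_1\subset I_2\subset\cdots$ with union $I$ such that $g_j^{\pm1}I_n\subset I_{n+1}$ for $j\leq n$, and put $\ell(k)=\min\{n\mid k\in I_n\}$. For each $g$, we have $|\ell(gk)-\ell(k)|\leq1$ for all but finitely many $k$, so $C_g=\sup_k|\ell(gk)-\ell(k)|$ is finite. Put $\ell(A)=\sum_{k\in A}\ell(k)$. As $A\to\infty$ in $\cF$, we have $\ell(A)\to\infty$. Also $|A|/\ell(A)\to0$, because $|A|\leq|I_n|+\ell(A)/n$ for every $n$.

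For $f\in\ell^\infty(I)$, define $\tilde f\in\ell^\infty(\cF)$ by $\tilde f(\emptyset)=0$ and
\[
\tilde f(A)=\frac1{\ell(A)}\sum_{k\in A}\ell(k)f(k).
\]
For $0\leq f\leq1$, $K\in\cF$ and $A\neq\emptyset$, we have
\begin{equation}\label{eq.c0}
|\tilde f(A\setminus K)-\tilde f(A)|\leq\frac{\ell(K)}{\ell(A)},\qquad
|\tilde f(gA)-\widetilde{f\circ g}(A)|\leq\frac{2C_g|A|}{\ell(A)} .
\end{equation}
So both differences, as functions of $A$, lie in $c_0(\cF)$.

Suppose that the conclusion fails for some $\delta$. Choose $\nu_n\in\mathcal P$ with $\nu_n(z_{I_n})>\delta$, and let $m\in\ell^\infty(\cF)^*$ be a weak$^*$ cluster point of $(\nu_n)$. Then $m$ satisfies the inequalities \eqref{eq.almost}, and $m(z_F)\geq\delta$ for all $F$. Define
\[
m_\infty(h)=\lim_{F\uparrow I}m(hz_F);
\]
the net is decreasing when $h\geq0$. The positive functional $m_\infty$ vanishes on $c_0(\cF)$, and $m_\infty(1)\geq\delta$. It also satisfies the inequalities \eqref{eq.almost}: if $h$ ignores $K$ and $F\supset K$, then $hz_F$ ignores $K$, and $(hz_F)\circ g=(h\circ g)z_{g^{-1}F}$.

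Fix $g$, $\eps$ and $0\leq f\leq1$. Take $K$ as in \eqref{eq.almost} and put $h(A)=\tilde f(A\setminus K)$. By \eqref{eq.c0},
\[
m_\infty(\widetilde{f\circ g})=m_\infty(h\circ g)\leq m_\infty(h)+\eps=m_\infty(\tilde f)+\eps .
\]
Letting $\eps\to0$, and using $g^{-1}$ as well, we get $m_\infty(\widetilde{f\circ g})=m_\infty(\tilde f)$. So $f\mapsto m_\infty(\tilde f)/m_\infty(1)$ is an invariant mean on $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Write $\sigma_t=\sigma_t^\vphi$, $u_t=[D\vphi:D\psi]_t$, $U_t=u_t\Delta_\psi^{\ri t}$ and $\xi=\xi_\psi$. We study the unit vectors
\[
\xi_t=U_t\xi=u_t\xi .
\]

\textbf{Step 1.} \emph{For all $g\in\Lambda$ and $\eps>0$, there are $K\in\cF$ and a contraction $a$ in the algebraic tensor product $\bigodot_{K}P$ such that}
\begin{equation}\label{eq.local}
\|\alpha_g(\xi_t)-\sigma_t(a)\,\xi_t\,a^*\|\leq\eps\quad\text{for all }t\in\R .
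\end{equation}
Take $v$ as in the hypothesis. Since $\alpha_g$ preserves $\vphi$, \eqref{eq.natural} gives $\alpha_g(u_t)=\sigma_t(v)u_tv^*$ and $\alpha_g(\xi)=v\xi v^*$. Therefore $\alpha_g(\xi_t)=\sigma_t(v)\xi_tv^*$. For every $b\in B$,
\begin{equation}\label{eq.norms}
\sigma_t(b)\xi_t=U_t(b\xi)\qquad\text{and}\qquad\xi_tb^*=u_tJ(b\xi),
\end{equation}
so both vectors have norm $\|b\xi\|$, independently of $t$. By Kaplansky's density theorem, there is a contraction $a$ of the required form with $\|(v-a)\xi\|\leq\eps/2$. Applying \eqref{eq.norms} to $b=v-a$ gives \eqref{eq.local}.

\textbf{Step 2.} \emph{There is an $F\in\cF$ with $\|\xi_t-e_F\xi_t\|\leq1/4$ for all $t\in\R$.}

Define probability measures on $\cF$ by $\nu_t(\{A\})=\|p_A\xi_t\|^2$. Given $g$ and $\eps$, take $K$ and $a$ as in Step 1. If $h:\cF\to[0,1]$ ignores $K$, then the contraction $T=\sum_Ah(A)^{1/2}p_A$ acts only on the tensor factors outside $K$. So it commutes with left and right multiplication by $P^K$, an algebra that contains $\sigma_t(a)$ and $a^*$. Hence
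\[
\nu_t(h\circ g)^{1/2}=\|T\alpha_g(\xi_t)\|\leq\|\sigma_t(a)(T\xi_t)a^*\|+\eps\leq\nu_t(h)^{1/2}+\eps .
\]
Both square roots are at most $1$, so $\nu_t(h\circ g)\leq\nu_t(h)+2\eps$ for all $t$. Since $\nu_t(z_F)=\|\xi_t-e_F\xi_t\|^2$, Lemma~\ref{lem.tight} provides $F$.

\textbf{Step 3.} \emph{The group $(U_t)$ has an eigenvector.}

By \eqref{eq.separate}, choose $g$ with $gF\subset I\setminus F$. Take $a$ as in Step 1 for this $g$ and $\eps=1/4$. Then
\[
\|e_{I\setminus F}\,\alpha_g(\xi_t)\|\geq\|e_{gF}\,\alpha_g(\xi_t)\|=\|e_F\xi_t\|\geq\tfrac34,
\qquad
\|\alpha_g(\xi_t)-\sigma_t(a)(e_F\xi_t)a^*\|\leq\tfrac12 .
\]
So $e_{I\setminus F}\big(\sigma_t(a)(e_F\xi_t)a^*\big)$ has norm at least $1/4$ for every $t$. Write $a$ as a finite sum $\sum_jb_jd_j$, with $b_j\in P^F$ and contractions $d_j\in P^{I\setminus F}$. Since $e_{I\setminus F}e_F$ is the projection onto $\C\Omega$, we find
\begin{align*}
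e_{I\setminus F}\big(\sigma_t(a)(e_F\xi_t)a^*\big)
&=\sum_{j,l}\sigma_t(d_j)\,\Big(e_{I\setminus F}e_F\big(\sigma_t(b_j)\xi_tb_l^*\big)\Big)\,d_l^*\\
&=\sum_{j,l}\langle U_t(b_j\xi),\Omega b_l\rangle\;\sigma_t(d_j)\Omega d_l^* ,
\end{align*}
where we used \eqref{eq.norms}. Consequently,
\[
\sum_{j,l}|\langle U_t(b_j\xi),\Omega b_l\rangle|\geq\tfrac14\quad\text{for all }t\in\R .
\]
If $(U_t)$ had no eigenvector, its spectral measures would have no atoms. By Wiener's lemma, the average over $[0,s]$ of each term in this finite sum would then tend to $0$ as $s\to\infty$. This proves Step 3.

To finish, take $\eta\neq0$ and $\lambda>0$ with $U_t\eta=\lambda^{\ri t}\eta$, and take $x\in B$ with $\langle x\xi,\eta\rangle\neq0$. The maps $\beta_t(b)=\lambda^{-\ri t}u_t\sigma_t^\psi(b)$ form a one-parameter group of normal isometries of $B$, and
\[
\langle\beta_t(x)\xi,\eta\rangle=\lambda^{-\ri t}\langle U_t(x\xi),\eta\rangle=\langle x\xi,\eta\rangle .
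\]
So any $\sigma$-weak cluster point $y$ of $s^{-1}\int_0^s\beta_t(x)\,dt$, as $s\to\infty$, is nonzero and fixed by $\beta$.
\end{proof}

\section{Classification of generalized Bernoulli crossed products}

We now prove the general form of Theorem~\ref{thm.B}.

\begin{theorem}\label{thm.main}
For $i=0,1$, let $P_i\neq\C$ be an amenable factor with a state $\phi_i$, and let $\Lambda_i\in\cC$ be an icc group acting on a countably infinite set $I_i$. Assume that this action has no invariant mean and that every $g\neq e$ moves infinitely many points. Let $\alpha^i$ be the generalized Bernoulli action on $(B_i,\vphi_i)=(P_i,\phi_i)^{I_i}$.

Then $B_0\rtimes\Lambda_0\cong B_1\rtimes\Lambda_1$ if and only if, for some identification $\Lambda_0\cong\Lambda_1$, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item Both $\phi_i$ are traces, and $\alpha^0$ is cocycle conjugate to $\alpha^1$.
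\item Neither $\phi_i$ is a trace, and there are admissible projections $p_i\in(B_i)_{\vphi_i}$ such that $(\alpha^0)^{p_0}$ and $(\alpha^1)^{p_1}$ are cocycle conjugate through a state preserving isomorphism.
\end{enumerate}
In case {\upshape(b)}, after possibly exchanging the indices, one can take $p_0=1$ and choose the reduction $(\alpha^1)^{p_1}$ to be an action that is conjugate to $\alpha^0$ through a state preserving isomorphism.
\end{theorem}

\begin{proof}
Put $M_i=B_i\rtimes\Lambda_i$. If (a) holds, then $M_0\cong M_1$. If (b) holds, then $p_0M_0p_0\cong p_1M_1p_1$. Since $B_i$ has type $\III$ by Lemma~\ref{lem.outer}, $p_i$ is equivalent to $1$, and again $M_0\cong M_1$.

Conversely, assume that $M_0=M_1=M$, and denote by $u_g^i$ the canonical unitaries of the two decompositions.

\textbf{Step 1.} \emph{Matching the base algebras.}
By Lemma~\ref{lem.outer}, both actions are outer, and $\phi_i$ is a trace if and only if $M$ is finite. So the amenable factors $B_0,B_1$ are either both of type $\II_1$ or both of type $\III$. They are unitarily conjugate in $M$, by Theorem~\ref{thm.II1} in the first case and by Lemma~\ref{lem.unique} below in the second. We may thus assume that $B_0=B_1=B$.

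By outerness, the normalizer of $B$ in $M$ is the disjoint union of the cosets $\cU(B)u_g^i$, $g\in\Lambda_i$, for either value of $i$. This identifies $\Lambda_0$ and $\Lambda_1$ with a single group $\Lambda$, in such a way that $u_g^0=v_gu_g^1$ with $v_g\in\cU(B)$. Then
\[
\alpha_g^0=\Ad v_g\circ\alpha_g^1,\qquad v_{gh}=v_g\alpha_g^1(v_h).
\]
In the tracial case, this is (a). From now on, assume that neither state is a trace.

\textbf{Step 2.} \emph{Matching the states.}
Since $\alpha^0$ preserves $\vphi_0$, we have $\vphi_0\circ(\alpha_g^1)^{-1}=\vphi_0\circ\Ad v_g$. Apply Lemma~\ref{lem.key} to $\alpha^1$, with $\vphi=\vphi_1$ and $\psi=\vphi_0$, to get $\lambda>0$ and $y\neq0$. Let $D$ be the centralizer of
\[
\chi(x)=\lambda\vphi_0(x_{00})+\vphi_1(x_{11}),\qquad x\in M_2(B).
\]
This is a finite von Neumann algebra. It contains $e_{00}$ and $e_{11}$, and its diagonal corners are $B_{\vphi_0}$ and $B_{\vphi_1}$. By \eqref{eq.balanced}, it contains $y\ot e_{10}$.

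Conjugation by $\operatorname{diag}(u_g^0,u_g^1)$ defines an automorphism $\gamma_g$ of $M_2(B)$ that preserves $\chi$, and hence $D$. A central element of $D$ is diagonal. If it is fixed by all $\gamma_g$, its two entries are scalars, by the ergodicity of $\alpha^0$ and $\alpha^1$. These scalars agree, because the element commutes with $y\ot e_{10}$. Since $\gamma_g$ fixes $e_{00}$ and $e_{11}$, the center valued traces of these two projections in $D$ are therefore scalars. So one of them is subequivalent to the other in $D$.

After exchanging the indices and rescaling $\chi$ if necessary, we find an isometry $w\in B$ with $W=w\ot e_{10}\in D$. Then $p=ww^*$ lies in $B_{\vphi_1}$, and for $x\in B$,
\[
\vphi_1(wxw^*)=\chi\big(W(x\ot e_{00})W^*\big)=\lambda\vphi_0(x).
\]
Thus $\Ad w$ is a state preserving isomorphism from $(B,\vphi_0)$ onto $(pBp,\vphi_1(p)^{-1}\vphi_1)$.

\textbf{Step 3.} \emph{Matching the actions.}
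Put $w_g=wu_g^0w^*(u_g^1)^*$. Since $w_g\ot e_{11}=W\gamma_g(W^*)$ belongs to $D$, we have $w_g\in B_{\vphi_1}$. The elements $w_gu_g^1=wu_g^0w^*$ form a unitary representation of $\Lambda$ in $pMp$, so
\[
w_e=p,\qquad w_gw_g^*=p,\qquad w_g^*w_g=\alpha_g^1(p),\qquad w_g\alpha_g^1(w_h)=w_{gh}.
\]
Hence $p$ is admissible, and the reduction defined by the $w_g$ has trivial $2$-cocycle. Finally, $(\alpha^1)^p_g(wxw^*)=w\alpha_g^0(x)w^*$ for all $x\in B$. This proves (b) and the last assertion.
\end{proof}

It remains to transfer Theorem~\ref{thm.II1} to type $\III$ factors.

\begin{lemma}\label{lem.unique}
Let $M=B_0\rtimes\Lambda_0=B_1\rtimes\Lambda_1$, where each $\Lambda_i\in\cC$ is icc and has an outer state preserving action on an amenable type $\III$ factor $(B_i,\vphi_i)$. Then $B_0$ and $B_1$ are unitarily conjugate in $M$.
\end{lemma}
\begin{proof}
Extend $\vphi_i$ to $M$ by the canonical expectation onto $B_i$. Fix an amenable type $\III_1$ factor $R$ with a state $\omega$. In $\Mtil=\core(M\ovt R)$, let $L_i=L_{\vphi_i\ot\omega}\R$, and let $N_i=\core(B_i\ovt R)$ be the amenable subalgebra generated by $B_i\ovt R$ and $L_i$. Then $\Mtil=N_i\rtimes\Lambda_i$ for a trace preserving action that fixes $R$ and $L_i$ pointwise. Lemma~\ref{lem.commutant} gives
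\begin{equation}\label{eq.R}
R'\cap\Mtil=M,\qquad R'\cap N_i=B_i .
\end{equation}
In particular, $N_i'\cap\Mtil\subset B_i'\cap M=\C$. So $N_i$ and $\Mtil$ are $\II_\infty$ factors, and $\Lambda_i$ acts outerly on $N_i$.

Choose projections $q_i\in L_i$ of trace $1$. They are equivalent in $\Mtil$, and $q_i\Mtil q_i=q_iN_iq_i\rtimes\Lambda_i$. By Theorem~\ref{thm.II1}, there is a $z\in\Mtil$ with $z^*z=q_0$, $zz^*=q_1$ and $zN_0z^*=q_1N_1q_1$. Choose $a_{i,n}\in N_i$ with $a_{i,n}^*a_{i,n}=q_i$ and $\sum_na_{i,n}a_{i,n}^*=1$. Then $V=\sum_na_{1,n}za_{0,n}^*$ is a unitary in $\Mtil$, and $\rho=\Ad V$ maps $N_0$ onto $N_1$.

We now correct $V$ so that it commutes with $R$. For $r\in R$, we have $\rho(r)V=Vr$ and $\rho(r)\in N_1$. Since $\Lambda_1$ fixes $R$, every Fourier coefficient $x\in N_1$ of $V\in N_1\rtimes\Lambda_1$ satisfies
\begin{equation}\label{eq.intertwine}
\rho(r)x=xr\quad\text{for all }r\in R .
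\end{equation}
Taking the polar part of a nonzero coefficient, we get a nonzero partial isometry $x\in N_1$ satisfying \eqref{eq.intertwine}. By \eqref{eq.R},
\[
x^*x\in R'\cap N_1=B_1,\qquad xx^*\in\rho(R)'\cap N_1=\rho(B_0).
\]
Both algebras are type $\III$ factors. So there are isometries $s_1\in B_1$ and $s_0\in\rho(B_0)$ with range projections $x^*x$ and $xx^*$, respectively. Then $X=s_0^*xs_1$ is a unitary in $N_1$ that satisfies \eqref{eq.intertwine}. The unitary $u=X^*V$ commutes with $R$, so $u\in M$. Moreover $uN_0u^*=N_1$. Taking relative commutants of $R$ gives $uB_0u^*=B_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm.A} and \ref{thm.B}}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The groups $\Lambda_i$ are nonamenable, so their free actions on $I_i=\Lambda_i$ by translation satisfy the hypotheses of Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
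Conjugate actions have isomorphic crossed products. For the converse, note that the weakly mixing states $\phi_i$ are not traces. On $H_A$ with $A\neq\emptyset$, the modular group of the product state is a tensor product of unitary groups with atomless spectral measures, so it has no nonzero invariant vector. Hence both product states have centralizer $\C$. In the last assertion of Theorem~\ref{thm.main}, we then have $p_1=1$, and the elements $w_g$ defining the reduction are scalars. So this reduction is $\alpha^1$ itself, and it is conjugate to $\alpha^0$ through a state preserving isomorphism.
\end{proof}

\end{document}
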